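\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\fib}{\operatorname{fib}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\dcoh}{\mathbf D^b_{\mathrm{coh}}}
\newcommand{\Dqc}{\mathbf D_{\mathrm{qc}}}
\newcommand{\ca}{\mathcal A}\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}\newcommand{\cp}{\mathcal P}
\newcommand{\car}{\mathcal R}\newcommand{\ct}{\mathcal T}
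\newcommand{\pp}{\mathbb P}\newcommand{\zz}{\mathbb Z}

\begin{document}
\title{Orlov's gluing theorem in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the admissible subcategories of the categories $\Perf X$, with $X$ regular and projective over $\zz$, are closed under gluing. We deduce that every ring with finitely generated additive group is the derived endomorphism ring of a perfect complex on such an $X$. Both results hold over any Dedekind domain of characteristic zero with perfect residue fields. They were known over perfect fields, by work of Orlov. Over $\zz$ the gluing kernels need not be perfect; we handle them without resolution of singularities.

We also answer Neeman's question about strong generators in $\mathbf K(\operatorname{Inj}X)$.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

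Fix a Dedekind domain $R$ of characteristic zero, all of whose residue fields are perfect. The main examples are $\zz$ and $\zz_p$.

\begin{reminder}
Our categories are $R$--linear, stable and idempotent complete. The reader may think of pretriangulated DG categories or of $\infty$--categories. A category is \emph{proper} if its Hom complexes are perfect over $R$. It is \emph{regular} if it has a strong generator: an object from which every other can be built using finite sums, shifts, summands and a bounded number of cones.

Neeman \cite[Theorem 0.5]{N21} proved that $\Perf X$ is regular for every regular, projective $R$--scheme $X$. In \cite[Remark 0.9]{N21} he lists the other known sources of regular, proper categories: admissible subcategories, finite algebras of finite global dimension, and gluing along a bimodule with finite cohomology.
\end{reminder}

\begin{defin}
A category is \emph{geometric} if it is $R$--linearly equivalent to an admissible subcategory of $\Perf X$, with $X$ regular and projective over $R$.
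\end{defin}

Over a perfect field, a theorem of Orlov says that nothing on Neeman's list leads outside the geometric categories. Our main results say that the same is true over $R$.

\begin{theorem}\label{A}
Let $\ct$ be a proper category with a semiorthogonal decomposition $\langle\ct_1,\ldots,\ct_n\rangle$. If every $\ct_i$ is geometric, then so is $\ct$.
\end{theorem}

\begin{theorem}\label{B}
Let $\Lambda$ be an $R$--algebra which is finite as an $R$--module. There is a regular, projective $R$--scheme $X$ and a fully faithful functor $\Perf\Lambda\to\Perf X$. If $\Lambda$ has finite global dimension then $\Perf\Lambda$ is geometric.
\end{theorem}

For example $\zz/p^n$, the integral group ring of a finite group, and every order in a rational division algebra of finite dimension occur as $\mathbf R\Hom(E,E)$ for a perfect complex $E$ on a regular, projective $\zz$--scheme.

\begin{remark}
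Over a perfect field Theorems~\ref{A} and~\ref{B} are due to Orlov \cite[Theorem 4.15 and Section 5]{O}. Further geometric categories over fields were found by Bergh, Lunts and Schn\"urer \cite{BLS} and by Raedschelders and Stevenson \cite{RS}.

A gluing of $\Perf X$ and $\Perf Y$ is given by a coherent complex on $X\times Y$. Orlov's construction uses the smoothness of $X\times Y$: the complex is perfect, and projective bundles over $X\times Y$ can serve as centres of blowups. Over $\zz$ a product of regular schemes is usually singular, and the complex need not be perfect. Nor can we stay among smooth schemes, since already $\Perf\mathbb F_p$ is not smooth over $\zz$.
\end{remark}

The whole difficulty turns out to lie in one special case. For a residue field $k$ of $R$ we write $X_k$ for the closed fibre.

\begin{theorem}\label{C}
Let $X$ be regular, projective and flat over $R$, and let $M\in\dcoh(X_k)$. The gluing of $\Perf k$ and $\Perf X$ along the functor $v\mapsto v\otimes_kM$ is geometric.
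\end{theorem}

In \S\ref{S2} we prove two formal lemmas about changing a gluing functor. The first permits cones. The second reduces us to kernels whose class in $K_0$ vanishes, and Thomason's theorem on dense subcategories then disposes of direct summands. In \S\ref{S3} we treat perfect kernels over an arbitrary regular base, and in \S\ref{S4} we deduce Theorem~\ref{A} from Theorem~\ref{C}.

In \S\ref{S5} we prove Theorem~\ref{C} when $M$ is supported on regular components of $X_k$. With embedded resolution this would finish the proof. Instead we use de Jong's alterations, in \S\ref{S6}, to move the support of $M$. Theorem~\ref{B} is proved in \S\ref{S7}. The short \S\ref{S8} is independent of the rest, and answers the question in \cite[Remark 0.22(iii)]{N21}.

\begin{remark}
We leave several questions open.
\begin{enumerate}
\item[(i)] Does Theorem~\ref{A} hold over imperfect fields, or over regular rings of higher dimension?
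\item[(ii)] Does $\Perf Z$ embed in a geometric category for every singular projective $\zz$--scheme $Z$?
\item[(iii)] Is every regular, proper category over a perfect field smooth? Our methods say nothing about regular, proper categories that are not built from Neeman's list.
\end{enumerate}
\end{remark}

\section{Background}\label{S1}

\begin{notation}
Unless we say otherwise schemes are projective over $R$, products are over $R$, and functors on sheaves are derived.

In \S\S\ref{S1}--\ref{S3} we work over a regular scheme $S$. An \emph{$S$--category} is a $\Perf S$--linear category which is regular, and proper over $R$. Functors are exact and $\Perf S$--linear, and $\Hom$ is the mapping object in $\Dqc(S)$. An $S$--category is \emph{geometric} if it embeds fully faithfully in $\Perf X$ for a regular $S$--scheme $X$. From \S\ref{S4} onward $S=\operatorname{Spec}R$, except at one point in \S\ref{S5}.
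\end{notation}

\begin{reminder}\label{facts}
We use the following facts.
\begin{enumerate}
\item[(i)] On a regular, proper category every finite (co)homological functor is representable; see \cite[Theorem 4.16 and Corollary 4.18]{Ro} or \cite[Theorem 0.3]{N21}. Hence every functor between $S$--categories has both adjoints. They are linear because $\Perf S$ is rigid. In particular our two uses of the word ``geometric'' agree.
\item[(ii)] A strictly full triangulated subcategory of $\cc$ is \emph{dense} if its thick closure is $\cc$. It then contains every object whose class in $K_0(\cc)$ is zero \cite[Theorem 2.1]{T}.
\item[(iii)] Let $i:Z\to V$ be a closed immersion of regular schemes, everywhere of codimension $\geq2$. Let $b:\widetilde V\to V$ be the blowup, $j:E\to\widetilde V$ the exceptional divisor and $q:E\to Z$ its projection. Then $b^*$ and $\Psi=j_*q^*$ are fully faithful, $\Hom(\Psi z,b^*v)=0$, and $b_*\Psi=i_*$. This is Orlov's blowup formula; see \cite{BS} for the generality we need. Taking $V=\pp^N_R$, we see that every geometric category embeds in $\Perf X$ with $X$ regular and \emph{flat} over $R$.
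\item[(iv)] Let $X,Y$ be regular, with $Y$ flat over $R$. The $R$--linear functors $\Perf X\to\Perf Y$ form the category $\dcoh(X\times Y)$. Indeed, by \cite[Theorem 1.2]{BFN} they have kernels in $\Dqc(X\times Y)$. Embed $X$ in $\pp^N_R$. By Beilinson's resolution, a kernel preserves perfect complexes exactly when its direct image on $\pp^N_Y$ is perfect.
\end{enumerate}
\end{reminder}

\begin{reminder}\label{glue}
Let $\Phi:\ca\to\cb$ be a functor of $S$--categories. Its \emph{gluing} $\Gl(\Phi)$ is the $S$--category of triples $(a,b,\Phi a\to b)$, with
\[
\Hom\big((a,b),(a',b')\big)=\fib\big(\Hom(a,a')\oplus\Hom(b,b')\to\Hom(\Phi a,b')\big).
\]
Suppose $\alpha:\ca\to\ct$ and $\beta:\cb\to\ct$ are fully faithful. Their images generate a copy of $\Gl(\Phi)$ if, as bimodules, we have either
\begin{enumerate}
\item[(a)] $\Hom(\beta b,\alpha a)=0$ and $\Hom(\alpha a,\beta b)\cong\Hom(\Phi a,b)$ up to a shift, or
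\item[(b)] $\Hom(\alpha a,\beta b)=0$ and $\Hom(\beta b,\alpha a)\cong\Hom(b,\Phi a)$.
\end{enumerate}
See \cite[Section 4]{KL}. In $\Gl(\Phi)$ itself we take $\beta b=(0,b)$, with $\alpha a=(a,0)$ for (a) and $\alpha a=(a,\Phi a)$ for (b). Since $\beta$ has both adjoints, any proper category with semiorthogonal components $\ca,\cb$, in either order, is $\Gl(\Phi)$ for some $\Phi:\ca\to\cb$.
\end{reminder}

\begin{defin}
A functor $\Phi$ is \emph{realizable} if $\Gl(\Phi)$ is geometric.
\end{defin}

\begin{lemma}\label{restrict}
Let $\Phi:\ca'\to\cb'$ be realizable. Let $i:\ca\to\ca'$ and $j:\cb\to\cb'$ be fully faithful functors of $S$--categories, and let $j^R$ be right adjoint to $j$. Then $j^R\Phi i$ is realizable.
\end{lemma}

\begin{proof}
Apply Reminder~\ref{glue}(b) to $\alpha a=(ia,\Phi ia)$ and $\beta b=(0,jb)$.
\end{proof}

\section{Cones and direct summands}\label{S2}

\begin{defin}
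An $S$--category $\cm$ is \emph{attachable} if every functor $\cm\to\Perf X$, with $X$ a regular $S$--scheme, is realizable.
\end{defin}

By Reminder~\ref{glue} and Lemma~\ref{restrict}, every gluing of an attachable category with a geometric one is geometric.

\begin{lemma}\label{cones}
Let $\ca,\cb$ be geometric. Consider the functors $\ca\to\cb$ which factor through some attachable category. Every functor in the triangulated subcategory they generate is realizable.
\end{lemma}

\begin{proof}
The zero functor is realized on a disjoint union. By induction it suffices to consider a triangle $GF\to\Phi_0\to\Phi$, where $\Phi_0$ is realizable, $F:\ca\to\cm$, $G:\cm\to\cb$, and $\cm$ is attachable.

An object $(a,b)$ of $\Gl(\Phi_0)$ gives a map $GFa\to\Phi_0a\to b$, hence a map $Fa\to G^Rb$. Define $\Theta:\Gl(\Phi_0)\to\cm$ by $\Theta(a,b)=\fib(Fa\to G^Rb)$. Then $\Gl(\Theta)$ is geometric. In it put
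\[
\alpha a=\big((a,0),\,0\big),\qquad \beta b=\big((0,b),\,\Theta(0,b),\,\mathrm{id}\big).
\]
These functors are fully faithful and $\Hom(\beta b,\alpha a)=0$. Moreover $\Hom(\alpha a,\beta b)$ is the fibre of the map
\[
\Hom(\Phi_0a,b)[-1]\longrightarrow\Hom(Fa,G^Rb)[-1]=\Hom(GFa,b)[-1]
\]
induced by $\Theta$. Up to sign this map is restriction along $GF\to\Phi_0$, so the fibre is $\Hom(\Phi a,b)[-1]$. Now apply Reminder~\ref{glue}(a).
\end{proof}

Lemma~\ref{cones} says nothing about direct summands. They could a priori give an obstruction in $K_0$, as in Efimov's work on finiteness obstructions \cite{E}. The next lemma shows that they do not.

\begin{notation}
Let $A_0$ be the blowup of $\pp^2_R$ along a section, with exceptional divisor $E$. On $A=\pp^1_R\times A_0$ put
\[
u_0=\co_0\boxtimes\co(E),\qquad u_\infty=\co_\infty\boxtimes\co(E),\qquad u=u_0\oplus u_\infty[-1].
\]
The class of $u$ in $K_0(A)$ is zero. We have $\Hom(u_\infty,u_0)=0$ because the supports are disjoint. Since $\mathbf R\Gamma(\co(-E))=0$ and $\mathbf R\Gamma(\co(E))=R$, we also have $\Hom(u_\infty,\co_A)=0$ and $\Hom(\co_A,u_0)=R$.
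\end{notation}

\begin{lemma}\label{summands}
A functor $\Phi:\ca\to\Perf Y$ is realizable if the functor $\Phi\boxtimes u:\ca\to\Perf(Y\times A)$ is.
\end{lemma}

\begin{proof}
In $\Gl(\Phi\boxtimes u)$ put $\alpha a=(a,\Phi a\boxtimes u_0)$, with structure map the projection, and $\beta y=(0,y\boxtimes\co_A)$. If $\Hom(\Phi a\boxtimes u_\infty,z)=0$, then $\Hom\big(\alpha a,(a',z)\big)=\Hom(a,a')$. Hence $\alpha$ is fully faithful and $\Hom(\alpha a,\beta y)=0$. Clearly $\beta$ is fully faithful and $\Hom(\beta y,\alpha a)=\Hom(y,\Phi a)$. Apply Reminder~\ref{glue}(b).
\end{proof}

\section{The case of perfect kernels}\label{S3}

The geometry in the next proof, projective bundles followed by a blowup, is adapted from Orlov \cite[Section 4]{O}.

\begin{lemma}\label{base}
The $S$--category $\Perf S$ is attachable.
\end{lemma}

\begin{proof}
Let $f:X\to S$ be a regular $S$--scheme. A functor $\Perf S\to\Perf X$ has the form $s\mapsto K^\vee\otimes f^*s$. After a shift we may assume $K$ is a complex of vector bundles $K^0\to\cdots\to K^n$, with $n\geq1$.

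We first find a vector bundle on $X\times\pp^n$ with direct image $K$. Put $C_j=\Omega^j_{\pp^n}[j]$. The Koszul complex gives maps $C_{j-1}\to C_j$, for $1\leq j\leq n$, which are isomorphisms on $\mathbf R\Gamma$. Let $K^{\leq j}$ be the brutal truncation. We construct bundles $\ce_j$ and maps $\ce_j\to K^{\leq j}\boxtimes C_j$ which are isomorphisms on direct images, starting with $\ce_0=K^0\boxtimes\co$. Let $\ce_j$ be the fibre of the composite
\[
\ce_{j-1}\longrightarrow K^{\leq j-1}\boxtimes C_j\longrightarrow K^j[1-j]\boxtimes C_j=K^j\boxtimes\Omega^j[1].
\]
It is an extension of vector bundles, and the induced map to $K^{\leq j}\boxtimes C_j$ is as required.

Let $\rho:X'\to X$ be the projective bundle of $\ce_n\oplus\co(-1)$ over $X\times\pp^n$. Its tautological quotient line bundle $L$ has $\rho_*L=K$. Embed $X'$ in $\pp^N_S$ in codimension $\geq2$ and blow up. Let $\alpha$ be pullback from $S$ to the blowup, and let $\beta x=\Psi(L\otimes\rho^*x)$. By Reminder~\ref{facts}(iii) both are fully faithful, $\Hom(\beta x,\alpha s)=0$, and $\Hom(\alpha s,\beta x)=\Hom(f^*s,K\otimes x)$. Apply Reminder~\ref{glue}(a).
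\end{proof}

\begin{prop}\label{perfect}
Let $X,Y$ be regular $S$--schemes. Every functor $\Perf X\to\Perf Y$ whose kernel is perfect on the derived product $X\times^{\mathbf L}_SY$ is realizable.
\end{prop}

\begin{proof}
By Lemma~\ref{summands} we may assume the kernel has class zero in $K_0\big(\Perf(X\times_S^{\mathbf L}Y)\big)$. The external products generate a dense subcategory, and they are kernels of functors factoring through $\Perf S$. Now use Reminder~\ref{facts}(ii) and Lemmas~\ref{cones} and~\ref{base}.
\end{proof}

\section{Reduction of Theorem~\ref{A} to Theorem~\ref{C}}\label{S4}

The following K\"unneth argument is standard over a field.

\begin{lemma}\label{kunneth}
Let $X,Y$ be regular and flat over $R$. Then $\dcoh(X\times Y)$ is the thick subcategory generated by the objects $M\boxtimes_RN$ with $M\in\Perf X$, $N\in\Perf Y$, together with the objects $M\boxtimes_kN$ with $k$ a residue field, $M\in\dcoh(X_k)$, $N\in\dcoh(Y_k)$.
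\end{lemma}

\begin{proof}
Call this thick subcategory $\cc$. Let $Z\subset X_k$ and $Z'\subset Y_k$ be reduced closed subschemes. We show by induction on $\dim Z+\dim Z'$ that $\cc$ contains the image of $\dcoh(Z\times_kZ')$, and hence every complex supported on $Z\times_kZ'$.

As $k$ is perfect there are dense, smooth open sets $U\subset Z$ and $U'\subset Z'$. The category $\dcoh(U\times_kU')=\Perf(U\times_kU')$ is classically generated by restrictions of external products. It is the quotient of $\dcoh(Z\times_kZ')$ by the complexes supported off $U\times_kU'$, and these lie in $\cc$ by induction.

Thus $\cc$ contains all complexes with $R$--torsion cohomology. The quotient by these is $\dcoh$ of the generic fibre of $X\times Y$. This fibre is smooth because $R$ has characteristic zero, so the quotient is also generated by external products.
\end{proof}

\begin{lemma}
Theorem~\ref{A} follows from Theorem~\ref{C}.
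\end{lemma}

\begin{proof}
By induction we may take $n=2$. By \S\ref{S1} it suffices to realize every kernel in $\dcoh(X\times Y)$, with $X,Y$ regular and flat. By Lemma~\ref{summands} we may assume its class in $K_0$ vanishes. It then lies in the triangulated subcategory generated by the kernels of Lemma~\ref{kunneth}. The corresponding functors factor through $\Perf R$ or through some $\Perf k$. The first is attachable by Lemma~\ref{base}, and the second by Theorem~\ref{C} and Reminder~\ref{facts}(iii),(iv). Apply Lemma~\ref{cones}.
\end{proof}

\section{Complexes supported on regular components of a fibre}\label{S5}

Fix a residue field $k$. In this section we prove

\begin{prop}\label{good}
Theorem~\ref{C} holds if $M$ is supported on $D_1\cup\cdots\cup D_r$, where the $D_a$ are irreducible components of $X_k$ which are regular in their reduced structure.
\end{prop}

The remaining components of $X_k$ are arbitrary. We will map $X$ to a scheme $V$ with a better fibre, solve the problem on $V$, and pull the solution back. The first lemma is due, over a field, to Bondal, Kapranov and Schechtman \cite{BKS}.

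\begin{lemma}\label{quot}
Let $\mu:W\to Y$ have fibres of dimension $\leq1$, and suppose $\mu_*\co_W=\co_Y$. Then $\mu_*:\dcoh(W)\to\dcoh(Y)$ is a Verdier quotient.
\end{lemma}

\begin{proof}
Write $\mu^\circ,\mu_\circ$ for the underived functors. For a coherent sheaf $N$ on $Y$ we have $\mu_*\mu^*N=N$. Since $R^i\mu_\circ=0$ for $i>1$, it follows that $\mu^\circ N$ is $\mu_\circ$--acyclic and that $N\to\mu_\circ\mu^\circ N$ is onto. If $N$ is a subsheaf of a vector bundle, this map is also injective.

Every bounded complex on $Y$ receives a quasi-isomorphism from a bounded complex $N$ of such subsheaves: truncate a locally free resolution. Then $\mu_*\mu^\circ N=N$. Hence $\mu_*$ is essentially surjective.

Every coherent sheaf on $W$ embeds in an acyclic one, and quotients of acyclic sheaves are acyclic. So any two objects of $\dcoh(W)$ are represented by bounded complexes $K,K'$ of acyclic sheaves. A morphism between their images is a roof $\mu_\circ K\leftarrow N\to\mu_\circ K'$ with $N$ as above. It is the image of the roof $K\leftarrow\mu^\circ N\to K'$. The functor induced on the quotient by $\ker\mu_*$ is therefore full. It kills no object, hence it is faithful.
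\end{proof}

Let $B$ be the blowup of $\pp^1_R$ at the point $0$ of the fibre over $k$, and let $C\cong\pp^1_k$ be the exceptional curve.

\begin{lemma}\label{small}
Let $V$ be regular and flat over $R$, and suppose every irreducible component of $V_k$ is regular. There is a regular scheme $W$ and a map $\mu:W\to V\times B$ as in Lemma~\ref{quot}.
\end{lemma}

\begin{proof}
Write $V_k=F_1+\cdots+F_m$ as a sum of prime divisors, with repetitions. Start with $W_0=V\times\pp^1$ and its zero section $s_0$. Let $W_j$ be the blowup of $W_{j-1}$ along the regular subscheme $s_{j-1}(F_j)$, and let $s_j:V\to W_j$ be the lifted section. Put $W=W_m$. It is regular, the fibres of $p:W\to V$ are curves, and $p_*\co_W=\co_V$.

Blowing up an ideal $(t,e)$ turns $(t,eg)$ into $e\cdot(t/e,g)$ on one chart, and into $(t)$ on the other. By induction the ideal of $V_k\times0$ becomes invertible on $W$. Since $V\times B$ is the blowup of this ideal, we obtain a birational map $\mu:W\to V\times B$ over $V$. Its fibres have dimension $\leq1$.

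The scheme $V\times B$ is locally a hypersurface in $\mathbb A^2_V$, and it is smooth over $V$ outside a subset of codimension two. Hence it is normal and $\mu_\circ\co=\co$. The Leray spectral sequence for $p$ shows that $R^1\mu_\circ\co$ has zero underived direct image on $V$. But its support is finite over $V$, because on each fibre $\mu$ contracts only finitely many curves. Therefore $R^1\mu_\circ\co=0$.
\end{proof}

\begin{lemma}\label{model}
Let $X$ be regular and flat over $R$, and let $D_1,\ldots,D_r$ be distinct components of $X_k$. There is a map $g:X\to V$, with $V$ as in Lemma~\ref{small} and $\mathbf R\Gamma(V,\co)=R$, and there are divisors $E_a\subset V_k$ with $g^*E_a=D_a$.
\end{lemma}

\begin{proof}
Write $\co(D_a)$ as the pullback of $\co(1,-1)$ from a product of two projective spaces. The equation of $D_a$ maps $X$ to the projective completion $P_a$ of this line bundle, and the zero section $H_a$ pulls back to $D_a$. Start with $V=\prod P_a$. The $H_a$ and $V_k$ form a strict normal crossings divisor.

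For $a=1,\ldots,r$ in turn, choose a component $F$ of $V_k$ with $g^*F\geq D_a$, and blow up $F\cap H_a$. This preserves strict normal crossings. The ideal of the centre pulls back to the ideal of $D_a$. Hence $g$ lifts, and the exceptional divisor $E_a$ pulls back to $D_a$. The centre is not contained in any $E_b$ with $b<a$, nor in any $H_b$ with $b>a$, so the pullbacks of these divisors do not change.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{good}]
The functor $\iota:\Perf k\to\Perf B$ with $\iota(k)=\co_C$ is fully faithful. Composing $\iota^R$ with $v\mapsto v\otimes_kM$ gives a functor $\Perf B\to\Perf X$ with kernel $M\boxtimes_k\co_C(-1)[-1]$. Let $\cc\subset\dcoh(X\times B)$ consist of the complexes supported on $\bigcup_a D_a\times_kC$. By Lemma~\ref{restrict} it suffices to realize every kernel $N\in\cc$. By Lemma~\ref{summands} we may replace $X$ by $X\times A$, and assume that $N$ has class zero in $K_0(\cc)$.

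Choose $g:X\to V$ and $\mu:W\to V\times B$ by Lemmas~\ref{model} and~\ref{small}. With tensor products taken over $\Perf V$, the direct image from $X\times_V^{\mathbf L}W$ to $X\times B$ factors as
\[
\Perf(X\times_V^{\mathbf L}W)=\Perf X\otimes\Perf W\longrightarrow\Perf X\otimes\dcoh(V\times B)\longrightarrow\dcoh(X\times B).
\]
The first arrow is a Verdier quotient up to direct summands, by Lemma~\ref{quot} and because tensor products preserve colimits.

The second arrow is fully faithful. To see this take $F,F'\in\Perf X$ and $L,L'\in\dcoh(V\times B)$. As $V$ is regular, $G=g_*(F^\vee\otimes F')$ is a filtered colimit of perfect complexes $G_\lambda$ of uniformly bounded Tor-amplitude. The Hom complex from $F\otimes L$ to $F'\otimes L'$ is $\colim\Hom(L,G_\lambda\otimes L')$ in the source, and $\Hom(L,G\otimes L')$ in the target. These agree because $L$ is pseudocoherent.

The essential image of the composite is therefore a triangulated subcategory. It contains the pullback of $\co_{E_a}\boxtimes_k\co_C(n)$ tensored with any $F\in\Perf X$, that is the object $F|_{D_a}\boxtimes_k\co_C(n)$. Since the $D_a$ are regular, these objects classically generate $\cc$. By Reminder~\ref{facts}(ii), $N$ is the direct image of a perfect complex $K$ on $X\times^{\mathbf L}_VW$.

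Proposition~\ref{perfect}, with $S=V$, says that the functor $\Phi_K:\Perf W\to\Perf X$ is realizable over $V$, hence also over $R$. The functor with kernel $N$ is $\Phi_Kq^*$, where $q:W\to B$ is the projection. Finally $q_*\co_W=\co_B$ because $\mathbf R\Gamma(V,\co)=R$. So $q^*$ is fully faithful and Lemma~\ref{restrict} applies.
\end{proof}

\section{Theorem~\ref{C} in the general case}\label{S6}

Throughout this section $X$ is regular and flat over $R$. Our aim is

\begin{prop}\label{move}
Suppose $M\in\dcoh(X_k)$ has class zero in $K_0\big(\dcoh(X_k)\big)$. There is a map $\pi:Y\to X$, with $Y$ regular and flat over $R$ and $\pi_*\co_Y=\co_X$, and an object $M'\in\dcoh(Y_k)$ supported on regular components of $Y_k$, such that $\pi_*M'\cong M$ in $\dcoh(X_k)$.
\end{prop}

A direct summand of $\pi_*M'$ would be of no use to us. We therefore have to lift morphisms as well as objects, and we do this by a variant of proper descent; compare \cite{GR}.

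\begin{notation}
A \emph{pair} $t=(P,T)$ consists of a finite product $P$ of projective spaces over $X$ and a closed subset $T\subset P_k$. A morphism of pairs is an $X$--morphism $f:P\to P'$ with $f(T)\subset T'$. The category $\cp$ of pairs has finite products, and $(X,X_k)$ is terminal. Let $\car\subset\cp$ be the full subcategory of pairs for which $T$, with its reduced structure, is regular.

Put $\cd(t)=\mathbf D_{\mathrm{qc},T}(P)$; its compact objects form $\Perf_T(P)$. A morphism $f$ gives a functor $f_*$ which preserves compact objects. Its right adjoint $f^\sharp=\mathbf R\Gamma_Tf^!$ preserves colimits. We write $\pi_t$ for the map to the terminal pair.

A \emph{cover} is a projection $(P\times\pp^n,T')\to(P,T)$ with $T'\to T$ surjective. Covers are stable under base change. By de Jong \cite[Theorem 4.1]{dJ} every projective variety has a regular, projective alteration. Hence every pair has a cover by an object of $\car$.
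\end{notation}

\begin{lemma}\label{basis}
For $s\in\cp$ and $N\in\cd(s)$, the map $\colim f_*f^\sharp N\to N$ is an isomorphism, the colimit being over all $f:t\to s$ with $t\in\car$.
\end{lemma}

\begin{proof}
We may assume $N$ perfect. For an object $f:t\to s$ of $\cp/s$ put $H(t)=f_*f^\sharp N$. Let $\widetilde H$ be the left Kan extension of the restriction of $H$ to $\car/s$, and let $Q$ be the cone of $\widetilde H\to H$. Then $Q$ vanishes on $\car/s$, and we must show $Q=0$.

The objects $H(t)$ are uniformly bounded above. Indeed, if $d_t$ is the relative dimension of $P_t$ over $X$, then $f^!N$ is a line bundle twist of $f^*N[d_t-d_s]$, while cohomology with supports on open subsets of $P_t$ vanishes above degree $\dim X+d_t$. Hence there is an $m$ with $Q(t)\in\Dqc^{\leq m}$ for all $t$.

Next let $g:t'\to t$ be a cover, with \v Cech nerve $t'_\bullet$. We claim that $|H(t'_\bullet)|\to H(t)$ is an isomorphism. The perfect complex $g_*\co_{T'}$ has support $T$, so it generates $\Perf_T(P)$ as a thick tensor ideal \cite[Theorem 3.15]{T}. Thus $g^\sharp$ is conservative. Apply $g^\sharp$ to the augmented simplicial object $g_{\bullet*}g_\bullet^\sharp f^\sharp N\to f^\sharp N$. By base change it becomes split, which proves the claim.

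Now choose the cover with $t'\in\car$, and consider
\[
|\widetilde H(t'_\bullet)|\longrightarrow\widetilde H(t)\longrightarrow H(t).
\]
The cone of the composite is $|Q(t'_\bullet)|$. It lies in $\Dqc^{\leq m-1}$, because its term of simplicial degree zero vanishes. Since colimits of presheaves on $\car/s$ are stable under base change, the cone of the first map is
\[
\colim_{l\in\car/t}\operatorname{cone}\big(|\widetilde H(l\times_tt'_\bullet)|\to H(l)\big)=\colim_{l\in\car/t}|Q(l\times_tt'_\bullet)|,
\]
and this lies in $\Dqc^{\leq m}$. The octahedral axiom gives $Q(t)\in\Dqc^{\leq m-1}$ for all $t$. By descending induction $Q=0$.
\end{proof}

Colimits of small categories will be taken among idempotent complete, stable $\infty$--categories.

\begin{lemma}\label{descent}
Direct image gives an equivalence
\[\colim_{(P,T)\in\car}\Perf_T(P)\longrightarrow\Perf_{X_k}(X).\]
\end{lemma}

\begin{proof}
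The Ind-completion of the colimit is the category of systems $F_t\in\cd(t)$, for $t\in\car$, with coherent isomorphisms $F_l\cong f^\sharp F_t$ for $f:l\to t$. Our functor extends to $LF=\colim_t\pi_{t*}F_t$, whose right adjoint is $N\mapsto(\pi_t^\sharp N)_t$; see \cite[Chapter 1, \S2.5]{GR}. The counit is an isomorphism by Lemma~\ref{basis}. It remains to show that $L$ is conservative.

Fix $s\in\car$. Base change, followed by Lemma~\ref{basis} for $s\times t$, gives
\[
\pi_s^\sharp LF=\colim_t\ \mathrm{pr}_{s*}\mathrm{pr}_t^\sharp F_t=\colim_t\ \colim_{l\to s\times t}\ (l\to s)_*F_l.
\]
This is a colimit over the category of diagrams $s\leftarrow l\to t$ in $\car$, and the terms depend only on $l\to s$. The projection to $\car/s$ is cofinal, because it has a left adjoint, given by $t=l$. Therefore
\[\pi_s^\sharp LF=\colim_{f:l\to s}f_*f^\sharp F_s=F_s.\]
Hence $LF=0$ implies $F=0$.
\end{proof}

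\begin{lemma}\label{finite}
Let $M$ be as in Proposition~\ref{move}. There is a product of projective spaces $\pi:P\to X$, a finite poset $I$, regular closed subschemes $T_i\subset P_k$ with $T_i\subset T_j$ for $i\leq j$, and a functor $G:I\to\dcoh(P_k)$, such that $G_i$ is supported on $T_i$ and $\colim_I\pi_*G_i\cong M$.
\end{lemma}

\begin{proof}
Put $\cc(t)=\Perf_T(P)\otimes_{\Perf X}\dcoh(X_k)$. By Beilinson's decomposition $\Perf P\otimes_{\Perf X}\dcoh(X_k)=\dcoh(P_k)$, and $\cc(t)$ is a full subcategory whose objects are supported on $T$. Tensoring Lemma~\ref{descent} with $\dcoh(X_k)$ gives $\colim_{\car}\cc=\dcoh(X_k)$.

There is a cofinal functor from a poset to $\car$ \cite[\S4.2.3]{L}, and a poset is the filtered union of its finite subposets. As $K_0$ commutes with filtered colimits, $M$ comes from an object of class zero in $\colim_I\cc(t_i)$, for some finite poset $I$ and some functor $i\mapsto t_i=(P_i,Z_i)$.

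Let $\mathcal K$ be the category of systems $F_i\in\cc(t_i)$ with coherent maps $f_{ij*}F_i\to F_j$ for $i\leq j$. Since $I$ is finite, $\operatorname{Ind}\mathcal K$ consists of such systems with $F_i\in\operatorname{Ind}\cc(t_i)$. For $E\in\cc(t_i)$ let $L_iE\in\mathcal K$ corepresent $F\mapsto\Hom(E,F_i)$. The systems right orthogonal to the cones of all the maps $L_jf_{ij*}E\to L_iE$ are those with $F_i\cong f_{ij}^\sharp F_j$, and they form the Ind-completion of $\colim_I\cc(t_i)$. By the localization theorem \cite[Theorem 2.1]{N92}, this colimit is the idempotent completion of a Verdier quotient of $\mathcal K$. Reminder~\ref{facts}(ii) now gives $F\in\mathcal K$ with $\colim_I\pi_{t_i*}F_i\cong M$.

It remains to put the $F_i$ on a single scheme. With products over $X$, let $P=\prod_{j\in I}P_j$. Let $p_i:P\to\prod_{j\geq i}P_j$ be the projection and $\gamma_i:P_i\to\prod_{j\geq i}P_j$ the graph. Put
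\[T_i=p_i^{-1}\gamma_i(Z_i),\qquad G_i=p_i^!\gamma_{i*}F_i.\]
The $T_i$ are regular and increase with $i$. By adjunction the structure maps of $F$ make $G$ a functor. The counits $p_{i*}p_i^!\to\mathrm{id}$ are isomorphisms, so $\pi_*G_i\cong\pi_{t_i*}F_i$ naturally in $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{move}]
Take the data of Lemma~\ref{finite}. Incomparable $T_i$ may meet badly, so we first separate them.

Let $\Delta$ be the projective space over $R$ with coordinates indexed by $I\sqcup\{*\}$. For a nonempty set $\sigma$ of indices let $\Delta_\sigma$ be the span of the corresponding coordinate points. Order the nonempty chains $\sigma\subset I$ by reverse inclusion, and put
\[
N=\colim_\sigma\ G_{\min\sigma}\boxtimes\co_{\Delta_\sigma}\ \in\ \dcoh\big((P\times\Delta)_k\big).
\]
The map $\sigma\mapsto\min\sigma$ is cofinal, since the chains with $\min\sigma\geq i$ form the subdivision of a poset with a least element. Hence the direct image of $N$ on $X_k$ is $M$.

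Let $\widetilde\Delta\to\Delta$ be obtained by blowing up the strict transforms of all proper coordinate subspaces, in order of increasing dimension. This is the permutohedral toric scheme, which is smooth over $R$. Its boundary divisors $D_\rho$ have relative normal crossings, and meet only when their index sets are nested. The preimage of $\Delta_\sigma$ is $\bigcup_{\rho\subset\sigma}D_\rho$. If $\rho\subset\sigma$ then $T_{\min\sigma}\subset T_{\min\rho}$. So the pullback of $N$ is supported on the union of the regular schemes
\[Z_\rho=T_{\min\rho}\times D_\rho,\qquad \rho\text{ a nonempty chain}.\]

At any point of $P\times\widetilde\Delta$ the relevant $\rho$ are nested, so the $T_{\min\rho}$ form a flag of regular subschemes. Thus there is a regular system of parameters in which every $Z_\rho$ through the point is a coordinate subspace. If we blow up one member of such a collection, the strict transforms of the others, together with the exceptional divisor, again form such a collection. Blow up the strict transforms of the $Z_\rho$ one after another, and call the result $Y$. It is regular and flat over $R$, and $\pi_*\co_Y=\co_X$. The preimage of $\bigcup Z_\rho$ is a union of regular divisors contained in $Y_k$.

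Let $M'$ be the pullback of $N$ along $Y_k\to(P\times\Delta)_k$. This map has finite Tor-dimension, being the reduction of a map of regular, flat $R$--schemes. So $M'$ is bounded and coherent. By the projection formula its direct image on $X_k$ is $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{summands} we may replace $X$ by $X\times A$, and assume that $M$ has class zero. Take $\pi:Y\to X$ and $M'$ as in Proposition~\ref{move}. By Proposition~\ref{good} the functor $v\mapsto v\otimes_kM'$ is realizable. Since $\pi^*$ is fully faithful, Lemma~\ref{restrict} shows that its composite with $\pi_*$ is realizable too.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Proof of Theorem~\ref{B}}\label{S7}

Let $K$ be the fraction field of $R$. For the theory of orders see Reiner \cite{Re}. The scheme in the next proof was studied by Artin \cite{Ar}.

\begin{lemma}\label{orders}
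Let $\Gamma$ be a semisimple finite $R$--algebra, or a maximal $R$--order in a semisimple $K$--algebra. Then $\Perf\Gamma$ is geometric.
\end{lemma}

\begin{proof}
As $\Gamma$ has finite global dimension, $\Perf\Gamma$ is regular, and we only need to embed it. We may assume $\Gamma$ indecomposable, of rank $n^2$ over its centre $O$. If $O$ is a field, the universal module on the Severi--Brauer variety has derived endomorphism ring $\Gamma$, and we are done.

Otherwise $O$ is a Dedekind domain. Consider the projective $O$--scheme of quotients of the left $\Gamma$--module $\Gamma$ which are locally free of rank $n$. Let $Y$ be the closure of its generic fibre and $\ce$ the universal quotient. We claim that $Y$ is regular and that $\Gamma\to\mathbf R\Hom(\ce,\ce)$ is an isomorphism. Both claims can be checked over the strict henselizations $O'$ of $O$.

Let $\varpi$ be a uniformizer of $O'$. The residue field of $O'$ is algebraically closed, so $\Gamma\otimes O'$ is a hereditary order in a matrix algebra. By \cite[Theorem 39.14]{Re} its modules have the form $\bigoplus_{i\in\zz/r}L_i^{\oplus m_i}$ with $m_i\geq1$, equipped with maps $a_i:L_{i-1}\to L_i$ whose composite around the cycle is $\varpi$. The locus where every $L_i$ has rank one is open and closed, and contains the generic fibre. It equals $U/\mathbb G_m^r$, where $U$ is open in the spectrum of
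\[
O'[a_i,v_i]\big/\big(\textstyle\prod a_i-\varpi\big).
\]
Here $v_i$ is a list of $m_i$ variables of weight $e_i$, and $a_i$ has weight $e_i-e_{i-1}$. The set $U$, where the $v_i$ generate the module, is the complement of $\{v=0\}$ and of the sets $\{a_i=0,\,v_i=0\}$. It is regular and flat over $O'$. Hence $U/\mathbb G_m^r=Y_{O'}$ and $Y$ is regular.

The complex $\mathbf R\Hom(L_l,L_j)$ is the part of $\mathbf R\Gamma(U,\co)$ of weight $w=e_j-e_l$. The corresponding part of the displayed ring is free of rank one, on the shortest path from $l$ to $j$. This is the required entry of $\Gamma\otimes O'$. So it suffices to show that the weight $w$ does not occur in local cohomology along the complement of $U$. As $\prod a_i-\varpi$ has weight zero we may work in the polynomial ring, and by Mayer--Vietoris we may work along an intersection of the listed subspaces. There local cohomology is spanned by the monomials whose exponents are negative exactly for the vanishing variables.

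If all the $v_i$ vanish, the coordinates of such a weight have negative sum, whereas those of $w$ sum to zero. Otherwise the intersection is indexed by a nonempty proper subset $J\subset\zz/r$. Sum the coordinates indexed by $J$. No variable contributes positively, while the $v_i$ with $i\in J$ and at least one $a_i$ contribute negatively. The sum is thus $\leq-2$, and for $w$ it is $\geq-1$.
\end{proof}

The remainder follows the pattern of Kuznetsov and Lunts \cite{KL}: an Auslander algebra for the nilpotents, and a gluing for the conductor. See also \cite{BDG}.

\begin{lemma}\label{auslander}
Let $\Lambda$ be a finite $R$--algebra and $N$ an ideal with $N^n=0$. There is a finite $R$--algebra $\Omega$ and an idempotent $e$ with $e\Omega e=\Lambda$, such that $\Perf\Omega$ has a semiorthogonal decomposition into copies of $\Perf(\Lambda/N)$.
\end{lemma}

\begin{proof}
Put $N^m=\Lambda$ for $m\leq0$. Let $\Omega$ have projective modules $P_1,\ldots,P_n$ with $\Hom(P_i,P_j)=N^{j-i}/N^j$, composition being multiplication. Then $\operatorname{End}P_n=\Lambda$. Put $P_0=0$, and let $K_i$ be the fibre of $1:P_i\to P_{i-1}$. The $K_i$ generate, and $\mathbf R\Hom(K_i,P_j)=N^{j-i}/N^{j-i+1}$. Hence $\mathbf R\Hom(K_i,K_j)=0$ for $j<i$, and $\mathbf R\Hom(K_i,K_i)=\Lambda/N$. The last is an isomorphism of algebras, because it is induced by the action of $\Lambda$ on $K_i$.
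\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $J$ be the radical of $\Lambda\otimes K$. Choose a maximal order $\Gamma\subset(\Lambda\otimes K)/J$ containing the image of $\Lambda$. Let $\Lambda'\subset\Lambda\otimes K$ be generated by the image of $\Lambda$ and by lifts of finitely many generators of $\Gamma$. The kernel $N$ of $\Lambda'\to\Gamma$ is nilpotent. It is finitely generated as an ideal, since $\Gamma$ is a finitely presented algebra. So each $N^i/N^{i+1}$ is a finite $R$--module, and $\Lambda'$ is finite over $R$.

Choose $0\neq c\in R$ killing the kernel and cokernel of $\varphi:\Lambda\to\Lambda'$. The ideal $I=c\,\varphi^{-1}(c\Lambda')$ maps isomorphically onto $c^2\Lambda'$. With $\Lambda''=\Lambda/I$ we obtain an exact sequence
\[
0\longrightarrow\Lambda\longrightarrow\Lambda'\oplus\Lambda''\longrightarrow\Lambda'/c^2\Lambda'\longrightarrow0,
\]
and $\Lambda''$ has finite length. Apply Lemma~\ref{auslander} to $(\Lambda',N)$ and to $(\Lambda'',\operatorname{rad}\Lambda'')$, obtaining $(\Omega',e')$ and $(\Omega'',e'')$. Using underived tensor products, form
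\[
\Omega=\begin{pmatrix}\Omega'&\Omega'e'\otimes_{\Lambda'}(\Lambda'/c^2\Lambda')\otimes_{\Lambda''}e''\Omega''\\0&\Omega''\end{pmatrix}.
\]
By Lemmas~\ref{orders} and~\ref{auslander} and Theorem~\ref{A}, the category $\Perf\Omega$ is geometric. We have $e'\Omega e''=\Lambda'/c^2\Lambda'$. The exact sequence shows that the cone of $1:e''\Omega\to e'\Omega$ has derived endomorphism ring $\Lambda$. This embeds $\Perf\Lambda$. If $\Lambda$ has finite global dimension then $\Perf\Lambda$ is regular, hence admissible by Reminder~\ref{facts}(i).
\end{proof}

\section{Strong generators in $\mathbf K(\operatorname{Inj}X)$}\label{S8}

In this section $X$ is any noetherian, separated scheme. Write $\operatorname{Coprod}_N(G)$ for the class of $N$--fold extensions of coproducts of shifts of $G$. Let $\rho:\Dqc(X)\to\mathbf K(\operatorname{Inj}X)$ take a complex to its homotopically injective resolution. It sends $\dcoh(X)$ to compact objects \cite[Proposition 2.3]{Kr}.

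\begin{prop}
If $\Dqc(X)=\operatorname{Coprod}_N(G)$ with $G\in\dcoh(X)$, then $\mathbf K(\operatorname{Inj}X)=\operatorname{Coprod}_{4N}(\rho G)$.
\end{prop}

The hypothesis is the conclusion of \cite[Theorem 2.3]{N21}, which Aoki \cite{Ao} extended to quasiexcellent $X$ of finite dimension. So the answer to \cite[Remark 0.22(iii)]{N21} is yes.

\begin{proof}
By \cite[Lemma 2.4]{N21}, every quasicoherent sheaf $F$ is a $2N$--fold extension of coproducts of shifts of $G$ which are uniformly bounded below. Coproducts of injectives are injective, so $\rho$ preserves such coproducts. Thus $\rho F\in\operatorname{Coprod}_{2N}(\rho G)$.

Call a chain map an equivalence if it induces a bijection on homotopy classes of maps into every complex of injectives. The resolutions $F\to\rho F$ are equivalences, and so are their coproducts. Let $I$ be a complex of injectives and $Z\subset I$ the subcomplex of cycles. The map $\operatorname{cone}(Z\to I)\to I/Z$ is an equivalence, because $\Hom^\bullet(-,J)$ is exact for any complex $J$ of injectives.

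Both $Z$ and $I/Z$ have zero differential. So they admit equivalences to complexes $Z'$ and $Z''$, each a coproduct of shifts of objects $\rho F$. The map $Z\to I$ factors through $Z'$, and by Yoneda's lemma the cone of $Z'\to I$ is isomorphic to $Z''$. Hence $I\in\operatorname{Coprod}_{4N}(\rho G)$.
\end{proof}

\end{document}
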